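\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{strategy}{Strategy}
\newtheorem{algorithm}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reg}{reg}

\begin{document}
\title{Convergence and iteration-complexity of the multiobjective\\ steepest descent method without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
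We study multiobjective steepest descent on a complete Riemannian manifold when the objectives are real-analytic, semialgebraic, or locally definable in an o-minimal structure. Neither convexity nor a curvature bound is assumed. There are two main results. First, all such problems satisfy a vector version of the Kurdyka--{\L}ojasiewicz inequality. Consequently, every bounded sequence generated with Lipschitz, adaptive or Armijo-type stepsizes has finite length and converges to a single Pareto critical point. Stochastic and proximal variants are also covered. Second, for analytic or semialgebraic objectives with Lipschitz gradients, the lengths of all trajectories in a compact set have a common bound. This lowers the worst-case nonconvex complexity from $O(\varepsilon^{-2})$ to $O(\varepsilon^{-1})$. For polynomials the length bound does not depend on the coefficients. Examples show that the order $\varepsilon^{-1}$ is exact, and that convergence fails if the Pareto order is replaced by the Loewner order.

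\medskip
\noindent{\bf AMS} subject classification: 90C29, 90C26, 90C60, 14P10, 03C64.
\end{abstract}

\section{Introduction}

In multiobjective optimization one seeks to decrease several functions $f_1,\dots,f_m$ together. The steepest descent method of Fliege and Svaiter \cite{FS} does so without fixing weights in advance: it moves against the shortest convex combination of the gradients. Its continuous version goes back to work of Smale, Henry and Cornet in mathematical economics; see \cite{AGG}. For general smooth objectives, cluster points of the method are Pareto critical \cite{FS}, and an $\varepsilon$-critical point is found in $O(\varepsilon^{-2})$ iterations \cite{FVV}. Recent nonconvex analyses give guarantees of the same two kinds; see, for example, \cite{LWC}.

Stronger conclusions have mostly come from convexity. Bento, Ferreira and Oliveira \cite{BFO} proved convergence of the whole sequence for quasi-convex objectives on manifolds of nonnegative curvature. Ferreira, Louzeiro and Prudente \cite{FLP} required only a lower curvature bound, treated three stepsize rules, and obtained $O(\varepsilon^{-1})$ complexity for convex objectives. One of their motivations is that a change of metric can make a nonconvex problem convex, so that these guarantees become available. Wang, Wang and Li \cite{WWL} proved convergence without curvature bounds when the objectives are quasi-convex near a cluster point. They also obtained linear convergence by \emph{assuming} a Kurdyka--{\L}ojasiewicz-like condition at a local weak Pareto optimum. A Polyak--{\L}ojasiewicz condition is assumed for a similar purpose in \cite{TFY2}.

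With one objective, convexity is not needed. {\L}ojasiewicz \cite{Loj} showed that bounded gradient trajectories of an analytic function have finite length, and Kurdyka \cite{Kur} proved a uniform length bound for definable functions. These theorems underlie the convergence theory of nonconvex descent methods \cite{AMA,AB,ABS,BCO}; see also \cite{DK} for bounds in families and \cite{Josz} for uniform discrete bounds. They do not apply to multiobjective descent, which can be arbitrarily slow where every individual gradient is large. Moreover, Pareto critical values typically fill a hypersurface, whereas the scalar theory rests on the finiteness of the set of critical values.

This paper proves multiobjective counterparts of both theorems. Write $F=(f_1,\dots,f_m)$, and let $\sigma(p)$ be the norm of the steepest descent direction at $p$. For analytic $F$, our first result is the inequality
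\[
\sigma(p)\ge c\,\Big(\min_i\,[f_i(p)-f_i(\bar p)]\Big)^{\theta},\qquad c>0,\quad\theta<1,
\]
valid near any point $\bar p$ at the points where all the differences are positive (Theorem~\ref{th:KL}). A version holds in every o-minimal structure, and it gives convergence of the whole sequence (Theorem~\ref{th:conv}). Our second result is a uniform bound on the length of descent curves (Theorem~\ref{th:length}). It gives the complexity order of \cite{FLP} with no convexity and no special choice of metric (Theorem~\ref{th:complexity}). For instance, suppose that the objectives are polynomials of degree at most $d$ on $\R^n$, the iterates lie in a ball of radius $R$ on which the gradients are $L$-Lipschitz, and the stepsize is $1/L$. Then
\[
\min_{0\le k<N}\sigma(p_k)\le 18\,C(n,m,d)\,\frac{LR}{N}.
\]
To our knowledge, both results are new already for polynomials on Euclidean space.

Several ideas are borrowed. Comparing trajectories with a definable curve on which the gradient is smallest is the method of \cite{Kur,DK}. The minimum of the objective gaps appears in the merit functions of \cite{TFY2,WWL}. The passage from a {\L}ojasiewicz inequality to convergence and rates follows \cite{AMA,AB,ABS}. The new difficulty is that \emph{all} objectives must be monotone along the comparison curve. For the uniform bound we overcome it by showing that every sufficiently long chain in a closed definable set has a gap that is crossed by a monotone arc of bounded complexity (Lemma~\ref{lem:cross}). The sets used in that argument are related to the monotone cells of Basu, Gabrielov and Vorobjov \cite{BGV}, but no decomposition into such cells is needed.

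Section~\ref{sec:aux} collects notation and standard facts. Section~\ref{sec:method} states the method, whose convergence and complexity are treated in Sections~\ref{sec:asym} and~\ref{sec:comp}. Section~\ref{sec:ex} contains applications and counterexamples, and Section~\ref{sec:concl} concludes.

\section{Notations and Auxiliary Concepts}\label{sec:aux}

Throughout, $\M$ is a connected, complete, $n$-dimensional Riemannian manifold with distance $d(\cdot,\cdot)$, and $F=(f_1,\dots,f_m):\M\to\R^m$ is of class $C^1$. For $y,z\in\R^m$ we write $y\preceq z$ if $y_i\le z_i$ for all $i$, and $y\prec z$ if all these inequalities are strict. We set $[y,z]:=\{w:y\preceq w\preceq z\}$, $e:=(1,\dots,1)$ and $\pi(y):=y_1$. A \emph{chain} is a subset of $\R^m$ totally ordered by $\preceq$, and an \emph{open box} is a product of open intervals. The unit simplex of $\R^m$ is $\Delta$, and the closed unit ball of $\R^n$ is $Q$. Define
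\[
\sigma(p):=\min_{\lambda\in\Delta}\Big\|\sum_{i=1}^m\lambda_i\grad f_i(p)\Big\|.
\]
The point $p$ is \emph{Pareto critical} if $\sigma(p)=0$, and \emph{$\varepsilon$-critical} if $\sigma(p)\le\varepsilon$.

We fix an o-minimal structure on the real field, to which the word \emph{definable} refers. A \emph{definable family} is the collection of fibers of one definable set. The structure is \emph{polynomially bounded} if every definable function $\R\to\R$ is $O(t^N)$ as $t\to+\infty$, for some $N$. The semialgebraic sets form such a structure, and so does $\R_{\rm an}$, in which restrictions of analytic functions to compact cubes are definable. We use the following facts from \cite{vdD,vdDM}.

\begin{itemize}
\item[(O1)] A definable function on an interval is $C^1$, and either constant or strictly monotone, on each piece left after removing finitely many points. The number of points is bounded in a definable family.
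\item[(O2)] A definable family of nonempty sets has a definable selection. Every point in the closure of a definable set is the limit of a definable curve in that set.
\item[(O3)] Finitely many definable sets admit a common finite decomposition into $C^2$ cells, and $\dim(\overline A\setminus A)<\dim A$ for nonempty definable $A$. The connected components of the members of a definable family form a definable family, and their number per member is bounded.
\end{itemize}

By (O1), the curves of a definable family of curves in $Q$ have uniformly bounded length. In a polynomially bounded structure, a bounded definable curve $x:(0,s_0]\to\R^n$ also satisfies
\begin{equation}\label{eq:power}
\|x'(s)\|=O(s^{-\theta})\quad\text{as }s\downarrow0,\qquad\text{for some }\theta<1.
\end{equation}
Indeed, suppose that $u(s):=|x_j(s)-x_j(0+)|$ does not vanish near $0$. Polynomial boundedness of $t\mapsto1/u^{-1}(1/t)$ gives $u(s)\le s^{1/N}$ for some $N$ and all small $s$. Since $u'$ is monotone near $0$, either it is bounded or $su'(s)\le u(s)$.

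\begin{definition}
The map $F$ is \emph{tame} if every point of $\M$ lies in a smooth chart in which $F$ is definable. It is \emph{polynomially tame} if, in addition, the structure is polynomially bounded.
\end{definition}

Analytic maps on analytic manifolds and semialgebraic $C^1$ maps on $\R^n$ are polynomially tame. The metric is not required to be definable, for the following reason. If $F$ is tame and $K\subset\M$ is compact, then $K$ is covered by finitely many sets $\chi(Q)$, where $\chi$ is the inverse of a chart and $F\circ\chi$ is definable on a neighborhood of $Q$. Let $\sigma_\chi$ be the function $\sigma$ of $F\circ\chi$ in the Euclidean metric. By compactness there is $\Lambda>0$ such that, for each of these charts,
\begin{equation}\label{eq:chart}
\sigma_\chi(x)\le\Lambda\,\sigma(\chi(x)),\qquad x\in Q.
\end{equation}

\section{Steepest Descent for Multiobjective Optimization}\label{sec:method}

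The \emph{steepest descent direction} $v_p$ is the minimizer of $\max_i\langle\grad f_i(p),v\rangle+\frac12\|v\|^2$ over $T_p\M$. Equivalently, $-v_p$ is the element of least norm in the convex hull of the gradients. The vector field $p\mapsto v_p$ is continuous and satisfies
\begin{equation}\label{eq:v}
\|v_p\|=\sigma(p),\qquad\langle\grad f_i(p),v_p\rangle\le-\|v_p\|^2,\quad i=1,\dots,m;
\end{equation}
see \cite{BFO,FLP}.

\begin{algorithm}\label{alg}
Choose $p_0\in\M$. For $k=0,1,\dots$, put $v_k:=v_{p_k}$ and $\gamma_k(t):=\exp_{p_k}(tv_k)$. Stop if $v_k=0$. Otherwise select $t_k>0$ and put $p_{k+1}:=\gamma_k(t_k)$.
\end{algorithm}

We consider the three stepsize rules of \cite{FLP}. Each has a largest allowed step $\bar t$ and a constant $\nu\in(0,1)$. A step $t$ is \emph{acceptable} if
\begin{equation}\label{eq:accept}
F(\gamma_k(t))\preceq F(p_k)-\nu t\|v_k\|^2e.
\end{equation}
Whenever a Lipschitz constant $L>0$ is mentioned, we need it only along the trial segments:
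\begin{equation}\label{eq:lip}
\|\grad f_i(\gamma_k(t))-P_t\grad f_i(p_k)\|\le Lt\|v_k\|,\qquad0\le t\le\bar t,\quad i=1,\dots,m,
\end{equation}
where $P_t$ is parallel transport along $\gamma_k$. For a given $\bar t$, such an $L$ exists if $F$ is $C^2$ and the iterates lie in a fixed compact set. By \eqref{eq:v} and \eqref{eq:lip}, every $t\le\min\{\bar t,2(1-\nu)/L\}$ is acceptable.

\begin{strategy}[Lipschitz stepsize]\label{s1}
Assume \eqref{eq:lip} with $\bar t=1/L$. Put $\nu=1/2$, fix $\xi\in(0,1/L]$, and take $t_k\in[\xi,1/L]$.
\end{strategy}

\begin{strategy}[adaptive stepsize]\label{s2}
Fix $\nu\in(0,1/2]$, $\beta\in(0,1)$ and $t_{-1}=\bar t>0$. Let $t_k$ be the first acceptable number among $t_{k-1},\beta t_{k-1},\beta^2t_{k-1},\dots$.
\end{strategy}

\begin{strategy}[Armijo-type stepsize]\label{s3}
Fix $\nu\in(0,1)$, $0<t_{\min}<\bar t$ and $0<\omega_1<\omega_2<1$. Start from any $t\in[t_{\min},\bar t\,]$ and replace $t$ by a number in $[\omega_1t,\omega_2t]$ until it is acceptable. The result is $t_k$.
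\end{strategy}

In each case $t_k$ is well defined and acceptable. Under \eqref{eq:lip} we have $t_k\ge\xi$, where $\xi:=\min\{\bar t,\beta/L\}$ for Strategy~\ref{s2} and $\xi:=\min\{t_{\min},2\omega_1(1-\nu)/L\}$ for Strategy~\ref{s3}. The algorithm stops only at a Pareto critical point, so we assume that $v_k\ne0$ for all $k$ under consideration.

\subsection{Asymptotic Convergence Analysis}\label{sec:asym}

We begin with the vector Kurdyka--{\L}ojasiewicz inequality. Example~\ref{ex:sharp} shows that both the minimum and the restriction $F(p)\succ\bar y$ are essential.

\begin{theorem}\label{th:KL}
Let $F$ be tame, $K\subset\M$ compact and $\bar y\in\R^m$. Put $\psi(p):=\min_i[f_i(p)-\bar y_i]$. There are $\eta>0$ and a nonincreasing integrable function $\mu:(0,\eta]\to(0,\infty)$ such that
\begin{equation}\label{eq:KL}
\mu(\psi(p))\,\sigma(p)\ge1\qquad\text{for all }p\in K\text{ with }\bar y\prec F(p)\preceq\bar y+\eta e.
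\end{equation}
If $F$ is polynomially tame, one can take $\mu(s)=Cs^{-\theta}$ with $\theta\in[1/2,1)$.
\end{theorem}

\begin{proof}
By \eqref{eq:chart} it suffices to treat $K=Q$ with the Euclidean metric and $F$ definable: one then takes the least $\eta$ over the charts, and $\Lambda$ times the sum of the functions $\mu$. We may assume $\bar y=0$. For $s,r>0$ consider the compact set
\[
X(s,r):=\{x\in Q:\ \psi(x)=s,\ F(x)\preceq re\}.
\]
If for some $r$ this set is empty for all small $s$, then \eqref{eq:KL} is vacuous for small $\eta$. Otherwise, by o-minimality, for each $r$ it is nonempty for all small $s$. Whenever it is nonempty, select definably a minimizer $x(s,r)$ of $\sigma$ on it. Put
\[
y(s,r):=F(x(s,r)),\qquad z(r):=\lim_{s\downarrow0}y(s,r).
\]
The limit exists by (O1), and $0\preceq z(r)\preceq re$. Hence, on some interval $(0,r_1)$, each $z_i$ is continuous and either identically zero or strictly increasing. Fix $r_0\in(0,r_1)$ and define
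\[
W:=\{(s,r,y(s,r)):\ s>0,\ r>r_0,\ X(s,r)\neq\emptyset,\ y(s,r)\succeq z(r_0)+se\}.
\]

Let $r\in(r_0,r_1)$. We claim that $(s,r,y(s,r))\in W$ for all small $s$. If $z_i\equiv0$, then $y_i(s,r)\ge s$ by the definition of $\psi$. Otherwise $y_i(s,r)-s\to z_i(r)>z_i(r_0)$. This proves the claim, so $(0,r,z(r))\in\overline W$. Letting $r\downarrow r_0$ gives $(0,r_0,z(r_0))\in\overline W$.

By (O2), a definable curve in $W$ tends to this point. Its first coordinate is positive and tends to zero, so by (O1) it can serve as the parameter. We obtain a definable curve $\hat x(s):=x(s,r(s))$, with $r(s)>r_0$, such that each function
\[
s\mapsto f_i(\hat x(s))-z_i(r_0)-s
\]
is nonnegative and tends to zero as $s\downarrow0$. By (O1) there is $s_0>0$ such that, on $(0,s_0]$, these functions are nondecreasing, $\hat x$ is $C^1$ with monotone coordinates, and $\|\hat x'\|$ is monotone. Thus $\langle\nabla f_i(\hat x(s)),\hat x'(s)\rangle\ge1$ for \emph{every} $i$. Taking the convex combination that defines $\sigma$, we get
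\begin{equation}\label{eq:talweg}
\sigma(\hat x(s))\,\|\hat x'(s)\|\ge1,\qquad0<s\le s_0.
\end{equation}

Set $\eta:=\min\{r_0,s_0\}$ and $\mu(s):=\max\{\|\hat x'(s)\|,\|\hat x'(s_0)\|\}$. This function is nonincreasing, and it is integrable because $\hat x$ has finite length. If $x\in Q$, $0\prec F(x)\preceq\eta e$ and $s=\psi(x)$, then $x\in X(s,r_0)\subset X(s,r(s))$. Hence $\sigma(x)\ge\sigma(\hat x(s))$, and \eqref{eq:KL} follows from \eqref{eq:talweg}. The last assertion follows from \eqref{eq:power}, after increasing $\theta$ if necessary.
\end{proof}

All convergence results below use this theorem through the next lemma.

\begin{lemma}\label{lem:sum}
Let $F$ be tame and $K\subset\M$ compact. Let $\{p_k\}$ be any sequence in $\M$ with
\[
D_k:=\min_i\,[f_i(p_k)-f_i(p_{k+1})]>0\qquad\text{for all }k.
\]
Then $\sum_{k\ge k_0,\ p_k\in K}D_k/\sigma(p_k)<\infty$ for some $k_0$.
\end{lemma}

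\begin{proof}
We may assume that $p_k\in K$ infinitely often. Then $F(p_k)$ decreases to some $\bar y\in\R^m$, and $\bar y\prec F(p_k)$ for all $k$. Apply Theorem~\ref{th:KL} and put $\psi_k:=\psi(p_k)$. Considering an index that attains the minimum in $\psi_k$, we see that $\psi_k-\psi_{k+1}\ge D_k$. For all large $k$ with $p_k\in K$ it follows that
\begin{equation}\label{eq:tele}
\frac{D_k}{\sigma(p_k)}\le\mu(\psi_k)(\psi_k-\psi_{k+1})\le\int_{\psi_{k+1}}^{\psi_k}\mu(s)\,ds.
\end{equation}
These integrals have a finite sum.
\end{proof}

\begin{theorem}\label{th:conv}
Let $F$ be tame, and let $\{p_k\}$ be generated by Algorithm~\ref{alg} with any of the three strategies. Then either $d(p_k,p_0)\to\infty$, or $\sum_kt_k\|v_k\|<\infty$ and $\{p_k\}$ converges to a Pareto critical point $\bar p$.

In the second case, suppose also that $F$ is polynomially tame and $\inf_kt_k>0$. Let $\theta$ be an exponent given by Theorem~\ref{th:KL} for $\bar y=F(\bar p)$ and a compact neighborhood of $\bar p$. Then $d(p_k,\bar p)$ is bounded by a geometric sequence tending to zero if $\theta=1/2$, and is $O(k^{-(1-\theta)/(2\theta-1)})$ otherwise.
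\end{theorem}

\begin{proof}
If $d(p_k,p_0)\not\to\infty$, there is a cluster point $\bar p$. Let $K$ be the closed unit ball about it. By \eqref{eq:accept},
\[
d(p_k,p_{k+1})\le t_k\|v_k\|\le\frac{D_k}{\nu\sigma(p_k)}.
\]
By Lemma~\ref{lem:sum} there is $k_1$ such that $d(p_{k_1},\bar p)<1/2$ and $\sum_{k\ge k_1,\,p_k\in K}t_k\|v_k\|<1/2$. By induction, all later iterates lie in $K$. Hence $\sum_kt_k\|v_k\|<\infty$ and $p_k\to\bar p$.

Suppose that $\sigma(\bar p)>0$. Then $t_k\to0$, which is impossible for Strategy~\ref{s1}. The derivative $\frac{d}{dt}f_i(\exp_p(tv_p))$ is continuous in $(p,t)$, and at $(\bar p,0)$ it is less than $-\nu\sigma(\bar p)^2$. So there is $\tau>0$ such that, for large $k$, every $t\le\tau$ is acceptable. For large $k$ this gives $t_k\ge\min\{t_{k-1},\beta\tau\}$ in Strategy~\ref{s2} and $t_k\ge\min\{t_{\min},\omega_1\tau\}$ in Strategy~\ref{s3}. Both contradict $t_k\to0$.

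For the rates, \eqref{eq:accept} and \eqref{eq:KL} give $\psi_{k+1}\le\psi_k-c\psi_k^{2\theta}$ for some $c>0$ and all large $k$. If $\theta=1/2$, this is geometric decay. Otherwise convexity of $s\mapsto s^{1-2\theta}$ gives $\psi_{k+1}^{1-2\theta}-\psi_k^{1-2\theta}\ge c(2\theta-1)$, so $\psi_k=O(k^{-1/(2\theta-1)})$. Finally, summing \eqref{eq:tele} gives $d(p_k,\bar p)=O(\psi_k^{1-\theta})$.
\end{proof}

Stochastic versions of the method are proposed for study in \cite{FLP}; see \cite{LV} for the Euclidean algorithm. The next result covers growing sample sizes. Its proof stores the errors in an extra variable, as is done for one objective in \cite{Sun}.

\begin{corollary}\label{cor:stoch}
Let $F$ be tame with $L$-Lipschitz gradients. Let $p_{k+1}=\exp_{p_k}(t_kw_k)$, where $0<\xi\le t_k\le1/L$ and $-w_k$ is the element of least norm in the convex hull of vectors $u_{k,1},\dots,u_{k,m}\in T_{p_k}\M$. Put $\delta_k:=\max_i\|u_{k,i}-\grad f_i(p_k)\|$. If $\{p_k\}$ is bounded and $\sum_kk^{1+a}\delta_k^2<\infty$ for some $a>0$, then $\{p_k\}$ has finite length and converges to a Pareto critical point.

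In particular, if the $u_{k,i}$ are random and $\mathbb E\,\delta_k^2=O(k^{-b})$ for some $b>2$, this conclusion holds almost surely on the event that $\{p_k\}$ is bounded.
\end{corollary}

\begin{proof}
We have $\sigma(p_k)\le\|w_k\|+\delta_k$ and $\langle u_{k,i},w_k\rangle\le-\|w_k\|^2$. Hence
\[
f_i(p_{k+1})-f_i(p_k)\le-\frac{t_k}2\|w_k\|^2+t_k\delta_k\|w_k\|\le-\frac\xi4\|w_k\|^2+\frac{\delta_k^2}L.
\]
Choose an integer $q\ge2$ with $2(1+a)(q-1)/q\ge2+a$. For $k\ge1$ define $r_k>0$ by
\[
r_k^q:=\sum_{j\ge k}\big[(1+1/L)\delta_j^2+j^{-2-a}\big]=O(k^{-1-a}).
\]
Consider the tame map $\tilde F(p,r):=F(p)+r^qe$ on $\M\times\R$ and the bounded sequence $(p_k,r_k)$. The corresponding quantities satisfy
\[
\tilde D_k\ge\frac\xi4\|w_k\|^2+\delta_k^2+k^{-2-a},\qquad
\tilde\sigma(p_k,r_k)^2=\sigma(p_k)^2+q^2r_k^{2q-2}=O(\tilde D_k).
\]
Lemma~\ref{lem:sum} gives $\sum_k\tilde D_k^{1/2}<\infty$. Thus $\sum_k\|w_k\|<\infty$ and $\sigma(p_k)\to0$. In the random case, $\sum_kk^{1+a}\delta_k^2$ has finite expectation when $0<a<b-2$.
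\end{proof}

The argument also allows constraints and nonsmooth objectives. In the next statement only, $F$ need not be $C^1$. We write $\partial$ for the Clarke subdifferential and $N_\Omega$ for the limiting normal cone.

\begin{corollary}\label{cor:nonsmooth}
Let $\Omega\subset\R^n$ be closed and definable, and let $F:\R^n\to\R^m$ be locally Lipschitz and definable. Theorem~\ref{th:KL} holds for compact $K\subset\Omega$ with
\[
\sigma(x):=\dist\Big(0,\ \conv\bigcup\nolimits_i\partial f_i(x)+N_\Omega(x)\Big).
\]
Moreover, let $\{x_k\}\subset\Omega$ be bounded, with $\ell_k:=\|x_{k+1}-x_k\|>0$. If, for some $a,b>0$ and all $k$,
\begin{equation}\label{eq:abs}
F(x_{k+1})\preceq F(x_k)-a\ell_k^2e,\qquad\sigma(x_{k+1})\le b\ell_k,
\end{equation}
then $\sum_k\ell_k<\infty$ and $\{x_k\}$ converges to a zero of $\sigma$.
\end{corollary}

\begin{proof}
The function $\sigma$ is definable and lower semicontinuous on $\Omega$. We can therefore construct $\hat x$ as before, with $Q$ replaced by the intersection of $\Omega$ with a large closed ball.

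We use the projection formula \cite[Proposition~4 and Corollary~9]{BDLS}: the domain of a lower semicontinuous definable function splits into finitely many definable $C^1$ manifolds, on each of which the function is $C^1$ and every Clarke subgradient projects onto the gradient of the restriction. Apply it to each $f_i$ and to the indicator function of $\Omega$. For small $s$, the curve $\hat x$ stays in one manifold of each partition. Hence $\langle u,\hat x'(s)\rangle=(f_i\circ\hat x)'(s)\ge1$ for $u\in\partial f_i(\hat x(s))$, and $\langle w,\hat x'(s)\rangle=0$ for $w\in N_\Omega(\hat x(s))$. This gives \eqref{eq:talweg}, and with it Theorem~\ref{th:KL} and Lemma~\ref{lem:sum}.

Under \eqref{eq:abs} the lemma yields $\sum_k\ell_k^2/\ell_{k-1}<\infty$. Summing $2\ell_k\le\ell_{k-1}+\ell_k^2/\ell_{k-1}$ shows that $\sum_k\ell_k<\infty$. The limit is a zero of $\sigma$ by lower semicontinuity.
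\end{proof}

\begin{remark}
Let $\Omega$ be convex and $f_i=h_i+g_i$, with $\nabla h_i$ being $L$-Lipschitz and $g_i$ finite and convex. The proximal gradient method of \cite{TFY1} takes $x_{k+1}$ to minimize
\[
\max_i\{\langle\nabla h_i(x_k),x-x_k\rangle+g_i(x)-g_i(x_k)\}+\tfrac{L'}2\|x-x_k\|^2
\]
over $\Omega$, where $L'>L$. Comparison with $x=x_k$ and the optimality condition give \eqref{eq:abs} with $a=(L'-L)/2$ and $b=L'+L$. Its bounded sequences therefore converge on definable problems. The case $g_i=0$ is the projected gradient method.
\end{remark}

\subsection{Iteration-Complexity Analysis}\label{sec:comp}

A worst-case bound requires a length estimate that does not depend on the starting point. Theorem~\ref{th:KL} does not give one, since $\eta$ and $\mu$ depend on the limit value, which ranges over a continuum. We study chains in definable sets instead.

\begin{definition}
A \emph{sheet} is a connected $C^2$ submanifold $Z$ of an open box of $\R^m$, closed in that box, on which every coordinate projection $y\mapsto(y_i)_{i\in I}$ has constant rank. An \emph{edge} of $Z$ is a chain of the form $Z\cap[z,z']$, where $z\preceq z'$ belong to $Z$.
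\end{definition}

On a sheet, each coordinate is either constant or has no critical points. In the second case the components of $Z\cap\{y_i=c\}$ are sheets of one dimension less. Indeed, the rank of the projection indexed by $I$ on such a component is one less than the rank of the projection indexed by $I\cup\{i\}$ on $Z$.

\begin{lemma}\label{lem:sheet}
Let $Z$ be a sheet of dimension $q$.
\begin{itemize}
\item[(i)] Any two points of $Z$ are joined by a path in $Z$ along which each coordinate is monotone. Consequently, every nonempty slice $Z\cap\{y_i=c_i,\ i\in I\}$ is a sheet, and an edge $Z\cap[z,z']$ has image $[z_1,z_1']$ under $\pi$.
\item[(ii)] If $y\preceq y'$ belong to $Z$, there are points $y=z^0\preceq z^1\preceq\dots\preceq z^r=y'$ of $Z$, with $r\le2^q$, such that each $Z\cap[z^{l-1},z^l]$ is an edge.
\end{itemize}
\end{lemma}

\begin{proof}
Both parts are proved by induction on $q$, the case $q=0$ being trivial.

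(i) After an increasing smooth change of each coordinate, the box is $\R^m$. Then $Z$ is closed, and by the Arzel\`a--Ascoli theorem the two points are joined by a path $\gamma$ in $Z$ of least $\ell^1$-length. This length is the sum of the total variations of the coordinates.

Suppose that the coordinate $\gamma_i$ is not monotone. Up to a change of sign, on some subinterval it attains a maximum $c$ that exceeds its values at both ends. For every small $\epsilon>0$ there is then an interval $[a,b]$ with $\gamma_i(a)=\gamma_i(b)=c-\epsilon$ and $\gamma_i([a,b])=[c-\epsilon,c]$. As $y_i$ has no critical points on $Z$, there is a $C^1$ vector field on $Z$ along which $y_i$ has derivative $-1$. For small $\epsilon$, its flow is defined up to time $\epsilon$ on the compact image of $\gamma$. Moving $\gamma(\tau)$ along the flow for time $\gamma_i(\tau)-c+\epsilon$ produces a path from $\gamma(a)$ to $\gamma(b)$ in $Z\cap\{y_i=c-\epsilon\}$.

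These two points thus lie in one sheet of dimension $q-1$. By induction they are joined in $Z$ by a path of $\ell^1$-length $\|\gamma(a)-\gamma(b)\|_1$. This is shorter than $\gamma|_{[a,b]}$ by at least $2\epsilon$, a contradiction. The consequences follow because a path with monotone coordinates stays in every slice and every box that contains its endpoints.

(ii) We may assume $y\ne y'$ and discard the coordinates that are constant on $Z$. If $q=1$, every coordinate is strictly monotone along the curve $Z$ and increases from $y$ to $y'$, so $Z$ is a chain. Let $q\ge2$. If $y_i=y_i'$ for some $i$, induction in that slice gives at most $2^{q-1}$ edges, which are also edges of $Z$. If $y\prec y'$, it therefore suffices to find a point $z$ in the compact set $P:=Z\cap[y,y']$ that shares one coordinate with $y$ and another with $y'$.

Fix $c\in(y_1,y_1')$. By (i), the slice $\{w\in Z:w_1=c\}$ is connected and meets $P$. It has positive dimension, so some coordinate has no critical points on it, and hence it is not compact. It must then meet the boundary of $[y,y']$ at a point $u$. By symmetry, assume that $u_i=y_i$ for some $i$.

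Let $z$ maximize the first coordinate on $P':=\{w\in P:w_i=y_i\}$. Then $z_1\ge c>y_1$. Suppose that $z\prec y'$, and let $I:=\{l:z_l=y_l\}$. The slice $\{w\in Z:w_l=y_l,\ l\in I\}$ is a sheet containing $y$ and $z$. The first coordinate is not constant on it, and so has no critical points there. But a neighborhood of $z$ in this slice lies in $P'$, which contradicts maximality. Hence $z_j=y_j'$ for some $j$, as required.
\end{proof}

The next lemma replaces a long chain, which may be arbitrarily irregular, by an arc from a fixed definable family.

\begin{lemma}\label{lem:cross}
Let $\mathcal A$ be a definable family of closed subsets of $\R^m$. There are an integer $N_0$ and, for each $A\in\mathcal A$, a collection $\mathcal E(A)$ of chains $E\subset A$, with $\pi(E)$ a compact interval, such that:
\begin{itemize}
\item[(i)] the pairs $(A,E)$ with $E\in\mathcal E(A)$ form a definable family;
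\item[(ii)] if $y^1\preceq\dots\preceq y^{N_0}$ are points of $A$ with distinct first coordinates, then $[y_1^k,y_1^{k+1}]\subset\pi(E)$ for some $k$ and some $E\in\mathcal E(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a closed definable set $A$, let $\reg A$ be the set of its points near which $A$ is a $C^2$ submanifold of dimension $\dim A$ and every coordinate projection has constant rank. This is a first-order condition, so $\reg A$ is definable uniformly in parameters. It is open in $A$. By (O3), applied also to the sets where the ranks take given values, $\dim(A\setminus\reg A)<\dim A$ if $A\neq\emptyset$. Put
\[
A^0:=A,\qquad A^{l+1}:=A^l\setminus\reg A^l.
\]
These sets are closed, and $A^{m+1}=\emptyset$. If an open box $B$ misses $A^{l+1}$, then the components of $A^l\cap B$ are sheets. By (O3), their number is at most some $b\ge1$ independent of $A$, $l$ and $B$. Let $\mathcal E(A)$ consist of all edges of all these sheets. Then (i) follows from (O3).

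Call the intervals $[y^k_1,y^{k+1}_1]$ the \emph{gaps} of a finite chain, and put $H:=b2^m+1$. We show by downward induction on $l$ that every chain of $H^{m+1-l}$ points of $A^l$ with distinct first coordinates has a gap contained in some $\pi(E)$. For $l=m+1$ there is no such chain. For $l\le m$, divide the chain into $H^{m-l}$ blocks of $H$ consecutive points. Each block spans the closed box between its first and last points.

Suppose that each of these boxes meets $A^{l+1}$. Choosing a point of $A^{l+1}$ in each gives a chain of $H^{m-l}$ points with distinct first coordinates. Every gap of the new chain contains a gap of the old one, namely the gap between the two blocks. The induction hypothesis settles this case.

Otherwise one of the closed boxes misses $A^{l+1}$, and so does a slightly larger open box. At least $2^m+1$ points of that block lie in a single sheet. By Lemma~\ref{lem:sheet}, the first and last of them are joined by at most $2^m$ consecutive edges. Between these two points there are at least $2^m$ gaps and at most $2^m-1$ junctions of edges. Some gap therefore has no projected junction in its interior, and so lies in the projection of one edge. This proves (ii) with $N_0:=H^{m+1}$.
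\end{proof}

We now apply the lemma to sets of almost critical values.

\begin{proposition}\label{prop:int}
Assume that the structure is polynomially bounded. Let $\mathcal F$ be a definable family of maps into $\R^m$, each $C^1$ on a neighborhood of $Q$. For $F\in\mathcal F$, an index $i$ and a compact chain $\Gamma\subset\R^m$, define
\begin{equation}\label{eq:g}
g(t):=\min\Big\{\Big\|\sum_j\lambda_j\nabla f_j(x)\Big\|:\ x\in Q,\ F(x)\in\Gamma,\ f_i(x)=t,\ \lambda\in\Delta,\ \lambda_i\ge\frac1m\Big\},
\end{equation}
with $\min\emptyset=+\infty$. Then $\int_\R dt/g(t)$ is bounded by a constant that depends only on $\mathcal F$.
\end{proposition}

\begin{proof}
We may take $i=1$. The sublevel sets of $g$ are compact, so $g$ is lower semicontinuous.

\emph{Step 1: an estimate on edges.} For $F\in\mathcal F$, $\epsilon,u\ge0$ and $c\in\R$, let $A(F,\epsilon,u,c)$ be the set of values $F(x)$, $x\in Q$, such that
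\begin{equation}\label{eq:A}
\Big\|\sum_j\lambda_j\nabla f_j(x)\Big\|\le\epsilon+u|f_1(x)-c|\qquad\text{for some }\lambda\in\Delta\text{ with }\lambda_1\ge\frac1m.
\end{equation}
These compact sets form a definable family. Apply Lemma~\ref{lem:cross} to it, and let $E\in\mathcal E(A(F,\epsilon,u,c))$. For $t\in\pi(E)$ select $x(t)\in Q$ satisfying \eqref{eq:A}, $F(x(t))\in E$ and $f_1(x(t))=t$. By (O2) the selection can be made definably in all parameters, so the lengths $\int\|x'(t)\|\,dt$ have a common bound.

Because $E$ is a chain, every $f_j\circ x$ is nondecreasing. With $\lambda$ as in \eqref{eq:A} at $x(t)$, for all but finitely many $t$ we have
\begin{equation}\label{eq:edge0}
\frac1m\le\sum_j\lambda_j(f_j\circ x)'(t)\le(\epsilon+u|t-c|)\,\|x'(t)\|.
\end{equation}
Hence there is $C_1>0$, depending only on $\mathcal F$, such that
\begin{equation}\label{eq:edge}
\int_{\pi(E)}\frac{dt}{\epsilon+u|t-c|}\le C_1.
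\end{equation}

\emph{Step 2: two covering properties.} We claim that there are positive integers $N_1,N_2$, depending only on $\mathcal F$, such that:
\begin{itemize}
\item[(a)] for every $\epsilon>0$, the set $\{g\le\epsilon\}$ is covered by $N_1$ intervals of length $\epsilon$;
\item[(b)] for every $c\in\R$ and $u\ge2$, the set $\{\log_2|t-c|:\ t\ne c,\ g(t)\le u|t-c|\}$ is covered by at most $N_2\log_2u$ intervals of length $1$.
\end{itemize}
Every $t$ with $g(t)\le\epsilon+u|t-c|$ is the first coordinate of a point of the chain $\Gamma\cap A(F,\epsilon,u,c)$. So Lemma~\ref{lem:cross}(ii) applies to any $N_0$ such numbers.

For (a), take $u=0$. By \eqref{eq:edge}, each $\pi(E)$ has length at most $C_1\epsilon$. Thus $\{g\le\epsilon\}$ does not contain $N_0$ points at mutual distances greater than $C_1\epsilon$. It is therefore covered by $N_0$ intervals of length $2C_1\epsilon$, which proves (a).

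For (b), take $\epsilon=0$. By \eqref{eq:edge}, a nondegenerate interval $\pi(E)$ does not contain $c$, and the ratio of the largest to the smallest value of $|t-c|$ on it is at most $\exp(C_1u)$. Let $\rho(u)$ be the supremum of $1$ and of these ratios, over all $F$, $c$ and $E$. The function $\rho$ is definable and satisfies $\rho(u)\le\exp(C_1u)$. Polynomial boundedness gives $\kappa\ge1$ with
\[
\rho(u)\le u^\kappa\qquad\text{for all }u\ge2.
\]
By Lemma~\ref{lem:cross}, the points $t$ on one side of $c$ cannot contribute to the set in (b) $N_0$ numbers at mutual distances greater than $\kappa\log_2u$. That set is therefore covered by $2N_0$ intervals of length $2\kappa\log_2u$, which proves (b).

\emph{Step 3: a bounded number of centers.} Properties (a) and (b) persist if $g$ is replaced by $\max\{g,\delta\}$ with $\delta>0$. By monotone convergence we may thus assume $g>0$. We may also assume $g\not\equiv+\infty$. Let $c_1$ minimize $g$ on $\pi(\Gamma)$. Given $c_1,\dots,c_k$, let $c_{k+1}$ minimize $g$ on the compact set
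\[
R_k:=\{t\in\pi(\Gamma):\ 8g(t)\le|t-c_l|\ \text{ for }l=1,\dots,k\},
\]
provided that it is nonempty. The numbers $g(c_k)$ are nondecreasing, so
\begin{equation}\label{eq:sep}
|c_k-c_l|\ge8\max\{g(c_k),g(c_l)\}>0,\qquad k\ne l.
\end{equation}

We show that at most $N_1^{N_2}$ centers can be chosen. Start with $T_0:=\{c_1,\dots,c_k\}$. Suppose that $T_j\subset T_0$ has diameter $d_j>0$. By \eqref{eq:sep}, $g\le d_j/8$ on $T_j$. By (a) there is $T_{j+1}\subset T_j$ with $|T_{j+1}|\ge|T_j|/N_1$ and diameter $d_{j+1}\le d_j/8$. This process ends with a singleton $T_r=\{c\}$, and $k\le N_1^r$.

For each $j<r$ choose $s_j\in T_j$ with $d_j/2\le|s_j-c|\le d_j$. Then $g(s_j)\le2|s_j-c|$, and the $r$ numbers $\log_2|s_j-c|$ are at mutual distances at least $2$. Property (b) with $u=2$ gives $r\le N_2$, as claimed.

\emph{Step 4: summation.} By Step 3, $R_k=\emptyset$ for some $k\le N_1^{N_2}$. So every $t$ satisfies $g(t)>|t-c_l|/8$ for some $l\le k$. For $j\ge0$ put
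\[
S_{l,j}:=\{t:\ 2^{j-3}|t-c_l|<g(t)\le2^{j-2}|t-c_l|\}.
\]
Apart from the centers, these sets cover $\{g<\infty\}$. Property (b) with $u=2^{j+1}$ gives $\int_{S_{l,j}}dt/|t-c_l|\le2N_2(j+1)$. Therefore
\[
\int_\R\frac{dt}{g(t)}\le k\sum_{j\ge0}2^{3-j}\cdot2N_2(j+1)\le64\,N_2\,N_1^{N_2}.\qedhere
\]
\end{proof}

\begin{remark}
Inequality \eqref{eq:edge0} holds in every o-minimal structure. For $\epsilon=u=0$ it forces $\pi(E)$ to be a point. Sorting critical points by chart and by an index with $\lambda_i\ge1/m$, we deduce from Lemma~\ref{lem:cross} the following. For tame $F$ and compact $K$, there is a bound on the number $r$ of Pareto critical points $q_1,\dots,q_r\in K$ with $F(q_1)\prec\dots\prec F(q_r)$. For $m=1$ this is the finiteness of the set of critical values.
\end{remark}

We can now prove the multiobjective counterpart of the length bounds in \cite{Kur,DK}.

\begin{theorem}\label{th:length}
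Let $F$ be polynomially tame and $K\subset\M$ compact. There is a constant $C(F,K)$ with the following property. Let $J\subset\R$ be a finite union of disjoint compact intervals, and let $\gamma:J\to K$ be $C^1$, with $\sigma\circ\gamma>0$ and every $f_i\circ\gamma$ nonincreasing on $J$. Then
\begin{equation}\label{eq:length}
\int_J\frac{\min_i|(f_i\circ\gamma)'(\tau)|}{\sigma(\gamma(\tau))}\,d\tau\le C(F,K).
\end{equation}
In particular, every solution of $\gamma'=v_\gamma$ that stays in $K$ has length at most $C(F,K)$.

If $\M=\R^n$, $K$ is a ball of radius $R$, and the $f_i$ are polynomials of degree at most $d$, one can take $C(F,K)=C(n,m,d)\,R$.
\end{theorem}

\begin{proof}
The set $\Gamma:=F(\gamma(J))$ is a compact chain. Cover $K$ by charts as in \eqref{eq:chart}, and let $g_{\chi,i}$ be the function \eqref{eq:g} for $F\circ\chi$, $i$ and $\Gamma$. Given $\tau\in J$, write $\gamma(\tau)=\chi(x)$ with $x\in Q$. A multiplier attaining $\sigma_\chi(x)$ has some entry $\lambda_i\ge1/m$. For this pair $(\chi,i)$ we have $g_{\chi,i}(f_i(\gamma(\tau)))\le\Lambda\sigma(\gamma(\tau))$. Hence, with the convention $0/0=0$, the left side of \eqref{eq:length} is at most
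\[
\Lambda\sum_{\chi,i}\int_J\frac{|(f_i\circ\gamma)'(\tau)|}{g_{\chi,i}(f_i(\gamma(\tau)))}\,d\tau\le\Lambda\sum_{\chi,i}\int_\R\frac{dt}{g_{\chi,i}(t)}.
\]
The change of variables is valid because $f_i\circ\gamma$ is monotone on all of $J$. Proposition~\ref{prop:int} now gives \eqref{eq:length}.

For a solution of $\gamma'=v_\gamma$, the integrand is at least $\|\gamma'\|$ by \eqref{eq:v}. The length bound follows by exhausting the relatively open set $\{\tau:\gamma'(\tau)\neq0\}$ with sets $J$. Finally, the polynomial maps of degree at most $d$ form one semialgebraic family, which is invariant under translations and dilations of $\R^n$. Rescaling $K$ to $Q$ divides the left side of \eqref{eq:length} by $R$.
\end{proof}

The main result of this section transfers this bound to the algorithm.

\begin{theorem}\label{th:complexity}
Let $F$ be polynomially tame and $K\subset\M$ compact. Run Algorithm~\ref{alg} with any of the three strategies. Suppose that \eqref{eq:lip} holds and $\gamma_k([0,t_k])\subset K$ for $k<N$. Then
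\[
\sum_{k=0}^{N-1}t_k\|v_k\|\le C_*:=6\Big(1+\frac{L\bar t}\nu\Big)C(F,K),
\qquad\quad
\min_{0\le k<N}\|v_k\|\le\frac{C_*}{\xi N}.
\]
Moreover, for every $\varepsilon>0$, at most $C_*/(\xi\varepsilon)$ of the points $p_0,\dots,p_{N-1}$ fail to be $\varepsilon$-critical.
\end{theorem}

\begin{proof}
The objectives need not be monotone along a whole step, so we keep only the initial fraction $c:=\nu/(2\nu+2L\bar t)$ of each. Fix $k$ and $i$, and write
\[
t:=t_k,\quad q:=\|v_k\|^2,\quad a:=-\langle\grad f_i(p_k),v_k\rangle\ge q,\quad D:=f_i(p_k)-f_i(p_{k+1}).
\]
By \eqref{eq:lip}, for $0\le s\le t$,
\[
|(f_i\circ\gamma_k)'(s)+a|\le Lsq,\qquad\sigma(\gamma_k(s))\le(1+Ls)\|v_k\|.
\]
For $s\le ct$ we have $Ls\le1/2$, and therefore
\begin{equation}\label{eq:initial}
(f_i\circ\gamma_k)'(s)\le-\tfrac12\|v_k\|^2,\qquad0<\sigma(\gamma_k(s))\le\tfrac32\|v_k\|.
\end{equation}
Here $\sigma$ is positive because all objectives have negative derivative.

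Next, $D\ge\nu tq$ by \eqref{eq:accept}, and $D\ge ta-Lt^2q/2$ by integration. For $s\le ct$ this gives
\[
f_i(p_k)-f_i(\gamma_k(s))\le c\Big(ta+\frac{Lt^2q}2\Big)\le c\,(D+Lt^2q)\le c\Big(1+\frac{L\bar t}\nu\Big)D\le D.
\]
Thus $F(\gamma_k(ct_k))\succeq F(p_{k+1})$. The arcs $\gamma_k|_{[0,ct_k]}$, placed in order on disjoint intervals, form a curve to which Theorem~\ref{th:length} applies. By \eqref{eq:initial}, the integrand in \eqref{eq:length} is at least $\|v_k\|/3$ on the $k$th arc. Hence $\frac c3\sum_{k<N}t_k\|v_k\|\le C(F,K)$, which is the first inequality. The other assertions follow from $t_k\ge\xi$.
\end{proof}

Taking $\xi=\bar t=1/L$ and $\nu=1/2$ gives the bound for polynomials stated in the introduction. Its constant depends on the dimension and the degree, so there is no conflict with the lower bound of order $\varepsilon^{-2}$ for general smooth functions in high dimension \cite{CDHS}.

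\section{Examples}\label{sec:ex}

We first record a class of problems for which no assumption on the iterates is needed.

\begin{example}[analytic problems]
Let $F$ be analytic, and suppose that $S:=\{p:F(p)\preceq y\}$ is compact for some $y\in\R^m$. Run Algorithm~\ref{alg} from $p_0\in S$ with Strategy~\ref{s2} or~\ref{s3}. The iterates stay in $S$, and the trial segments stay within distance $\bar t\max_S\sigma$ of $S$. So \eqref{eq:lip} holds with a constant independent of $p_0$. Every run converges to a Pareto critical point and reaches an $\varepsilon$-critical point in $O(\varepsilon^{-1})$ iterations, uniformly in $p_0\in S$.

This covers all analytic problems on spheres and on Stiefel and Grassmann manifolds, where geodesically convex functions are constant. It also covers the Rosenbrock problems of \cite{FLP} in the ordinary Euclidean metric, in which they are not convex.
\end{example}

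\begin{example}[sharpness]\label{ex:sharp}
On $\R^2$ let
\[
f_1(x)=x_1(x_2+1),\qquad f_2(x)=x_1(x_2-1).
\]
The gradients are $1$-Lipschitz, and $v_x=(0,-x_1)$ whenever $|x_2|\le1$. With $t_k=1$ and $p_0=(1/N,1)$ we obtain
\[
p_k=(1/N,\,1-k/N)\in[0,1]^2,\qquad\|v_k\|=1/N,\qquad k=0,\dots,N.
\]
The order $1/N$ in Theorem~\ref{th:complexity} is therefore exact, even for one fixed pair of quadratics in the plane.

The form of Theorem~\ref{th:KL} is also forced. At $x=(s,0)$ we have $\sigma=|f_1|=|f_2|=|s|$. Since $1/s$ is not integrable at $0$, the inequality does not extend to a full neighborhood with $\min_i|f_i-\bar y_i|$ in place of $\psi$. Next, take $F(x)=(x,x^2)$ on $\R$. For $0<x<1/2$ we have $F(x)\succ0$ and $\sigma(x)=2x$. Hence the minimum cannot be replaced by the maximum, by a norm, or by a sum with positive weights.
\end{example}

Gra\~na Drummond and Svaiter \cite{GS} extended the method to orders given by convex cones. A polyhedral cone reduces to the Pareto case, by composing $F$ with the generators of the dual cone. The last example shows that our results do not extend to general cones.

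\begin{example}[nonconvergence for the Loewner order]
Let $\M$ be the flat cylinder $\R\times(\R/2\pi\mathbb Z)$ with coordinates $(s,\alpha)$. Define
\[
z(\phi):=3.7+0.75\cos\phi,\qquad G:=\diag\big(s^2\exp(2\sin\phi),\,s^8\exp(-2\sin\phi)\big),
\]
\[
Y(s,\phi):=G\begin{pmatrix}5&z(\phi)\\z(\phi)&5\end{pmatrix}G.
\]
Let $F(s,\alpha)$ be the block diagonal matrix with blocks $Y(s,\alpha+2\pi j/3)$, $j=0,1,2$. This map is analytic. Order symmetric matrices by positive semidefiniteness. The steepest descent direction $v_p$ now minimizes $\lambda_{\max}(dF(p)v)+\frac12\|v\|^2$. It is continuous in $p$ and satisfies $\lambda_{\max}(dF(p)v_p)=-\|v_p\|^2$. We use Strategy~\ref{s3}, with the identity matrix in place of $e$.

For $s>0$, the derivative of a block in the direction $w=as\,\partial_s+b\,\partial_\alpha$ is
\[
10\,G\begin{pmatrix}U&az+bz'/10\\az+bz'/10&V\end{pmatrix}G,\qquad U=2a+2b\cos\phi,\quad V=8a-2b\cos\phi.
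\]
Take $(a,b)=(1,1/2)$. Then $U,V>0$, and $\sqrt{UV}$ is a concave function of $\cos\phi$ with end values $3$ and $\sqrt{21}$. Hence
\[
\sqrt{UV}\ge3.75+0.75\cos\phi>|z+z'/20|,
\]
and $dF(p)w$ is positive definite. Thus $v_p\ne0$ whenever $s>0$.

Take instead $(a,b)=(1,1/100)$. One of the three blocks has $\cos\phi\ge1/2$. In that block $UV\le16.16$, while the off-diagonal entry exceeds $4.07$, so the determinant is negative. The directions with $dF(p)w$ positive definite form a convex cone, on which $U+V=10a>0$. All of them therefore satisfy $a>0$ and $b>a/100$. Applying this to $w=-v_k$ and lifting $\alpha$ to $\R$, we get
\[
\alpha_k-\alpha_{k+1}>\frac{s_k-s_{k+1}}{100\,s_k}>0\qquad\text{whenever }s_k>0.
\]

Since $\|v_p\|\le\|dF(p)\|=O(s^3)$, a small $s_0>0$ guarantees $s_k/2\le s_{k+1}<s_k$ for all $k$. The sequence is then bounded, and the stepsizes are bounded below because $F$ is $C^2$. Taking traces in \eqref{eq:accept} shows that $v_k\to0$, so $s_k\to0$. It follows that $\sum_k(s_k-s_{k+1})/s_k=\infty$. Hence $\alpha_k\to-\infty$ with increments tending to zero, and every point of the circle $\{s=0\}$ is a cluster point.
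\end{example}

\section{Conclusions}\label{sec:concl}

For analytic and semialgebraic objectives, convergence of bounded steepest descent sequences and the $O(\varepsilon^{-1})$ complexity bound require neither convexity nor a restriction on curvature. Two questions remain open. Our proof gives no explicit value of $C(n,m,d)$, whereas explicit bounds are known for one objective \cite{DK}. Also, convergence was proved in every o-minimal structure, but the uniform length bound uses polynomial boundedness in Step~2 of Proposition~\ref{prop:int}. We do not know whether that hypothesis can be removed.

\end{document}
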